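# Extensions of inertial blocks and of splendid equivalences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $b$ be a block with an abelian defect group. We show that an invariant splendid Rickard equivalence between $b$ and its Brauer correspondent yields a graded derived equivalence between their $p$-extensions. When $b$ is inertial, we obtain the Külshammer–Puig Morita equivalence for arbitrary extensions. For $p=2$ nothing more is assumed. For odd $p$ we need a condition on reflections in the inertial quotient, which always holds for elementary abelian defect groups.

## 1 Introduction

**1.1.** Fix a prime $p$. Let $k$ be an algebraic closure of $\mathbb F_p$, let $\mathcal O=W(k)$ and let $\mathcal K$ be its field of fractions. The equivalences constructed below pass to larger coefficient rings by extension of scalars.

Let $H$ be a normal subgroup of a finite group $G$, let $b$ be a $G$-stable block of $\mathcal OH$, and let $(Q,e_Q)$ be a maximal $b$-Brauer pair. Put $\mathbb G=N_G(Q)$ and $\mathbb H=N_H(Q)$, and write $\mathbf b$ for the Brauer correspondent of $b$. The algebras $\mathcal OGb$ and $\mathcal O\mathbb G\mathbf b$ are graded by $\Gamma=G/H\cong\mathbb G/\mathbb H$. Put $K=(H\times\mathbb H)\Delta\mathbb G$. Let $P$ be a defect group of $b$ in the $G$-algebra $\mathcal OH$, chosen so that $P\cap H=Q$ and $P$ fixes $e_Q$.

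**1.2.** We ask when an equivalence between $\mathcal OHb$ and $\mathcal O\mathbb H\mathbf b$ gives one between $\mathcal OGb$ and $\mathcal O\mathbb G\mathbf b$. For nilpotent $b$ the answer is the theorem of Külshammer and Puig [KP], in the form given in [PZ2]. For inertial $b$, that is, when $b$ and $\mathbf b$ are basically Morita equivalent, Zhou [Z] treated $p'$-extensions. Zhang and Zhou [ZZ] treated the case where $P$ is abelian and $b$ is inertial as a block of $PH$, so that the $p$-extension is assumed to be understood. For derived equivalences, Marcus [M1] starts from a complex that already carries an action of $K$.

The difficulty lies in the $p$-part of $\Gamma$, where an invariant equivalence meets an obstruction in $H^2(\Gamma,Z(\mathcal OHb)^\times)$. The splitting theorem [KK] handles $p$-extensions over $k$ when $P$ is abelian and $Q$ is a direct factor of $P$. Here we remove the obstruction without assuming that $P$ is abelian, and for Rickard complexes as well as bimodules.

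**1.3.** The inertial quotient $E=N_H(Q,e_Q)/QC_H(Q)$ acts on $Z(Q)$. We consider the following condition.

> **(R)** For every $1\ne e\in E$, either $[Z(Q),e]$ is not cyclic, or $Q$ is abelian and $[Q,e]$ is centralized by every $p$-element of $N_G(Q,e_Q)$ whose action on $Q$ commutes with $e$.

For abelian $Q$ it concerns only reflections, that is, elements $e\neq1$ with $[Q,e]$ cyclic. So for abelian $Q$ it holds in each of these cases:

- $p=2$;
- $Q$ is elementary abelian;
- $P$ is abelian;
- $E$ contains no reflection.

For $p=2$ and arbitrary $Q$, it says that $E$ acts faithfully on $Z(Q)$.

**Theorem 1.4.** *Assume (R), and let $b$ be inertial as a block of $H$. Then some bimodule inducing a basic Morita equivalence between $\mathcal OHb$ and $\mathcal O\mathbb H\mathbf b$ extends to an $\mathcal OK$-module $M$. The module $\operatorname{Ind}_K^{G\times\mathbb G}M$ induces a $\Gamma$-graded Morita equivalence between $\mathcal OGb$ and $\mathcal O\mathbb G\mathbf b$.*

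Below, splendid is understood with respect to source idempotents belonging to $(Q,e_Q)$, as in [L, §9.7].

**Theorem 1.5.** *Assume that $Q$ is abelian and that (R) holds. Let $X$ be a splendid Rickard complex of $(\mathcal OHb,\mathcal O\mathbb H\mathbf b)$-bimodules whose homotopy type is $K$-stable. Suppose that $\Gamma$ is a $p$-group, or that the homology of $X(\Delta Q)$ extends to $N_K(\Delta Q)$. Then there is a $\Gamma$-graded derived equivalence between $\mathcal OGb$ and $\mathcal O\mathbb G\mathbf b$. If $p$ is odd or $Q=[Q,E]$, its identity component can be taken to be $X$.*

**Corollary 1.6.** *Let $G/H$ be a $p$-group and let $Q$ be abelian. Assume that $p=2$ or that $Q$ is elementary abelian. If Broué's conjecture holds for $\mathcal OHb$ through a $\Delta P$-stable splendid Rickard complex, then the blocks $\mathcal OGb$ and $\mathcal ON_G(Q)\mathbf b$ are derived equivalent. If $\mathcal OHb$ is inertial, they are Morita equivalent.*

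**1.7.** When $Q$ is the hyperfocal subgroup of $\mathcal OGb$, this is the derived equivalence predicted by Rouquier [Ro, A.2]. For odd $p$, every block has the same source algebra as a block in that position [HZZ, Theorem 1.1].

There are two limitations. First, we do not prove that the extended equivalences are basic, which is part of Rouquier's conjecture and of the conclusion of [ZZ]. Second, we do not decide whether Theorem 1.4 needs (R). Example 6.8 shows that the last assertion of Theorem 1.5 does.

The proof adapts the integral logarithm of Oliver and Taylor [O, Chapter 6] to semilinear automorphisms of an equivalence. Integrality comes from congruences of Dwork type, proved by the classical method of rotating closed paths. The classification of finite simple groups is not used.

## 2 Notation and terminology

**2.1.** Modules are finitely generated, and those over $\mathcal O$ are $\mathcal O$-free. Bimodules are regarded as modules for the direct product by $(h,n)u=hun^{-1}$. Complexes are bounded, and their traces and classes in Grothendieck groups are alternating sums. We write $U(D)$ for the Brauer quotient at $D$.

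Let $t$ be an automorphism of a finite group $\Pi$, and let $U$ be a complex of $\Pi$-modules. A *$t$-map* is a linear chain map $\phi:U\to U$ with $\phi(gu)=t(g)\phi(u)$. It is a *$t$-equivalence* if it is a homotopy equivalence from $U$ to its twist by $t$. Homotopies between $t$-maps are also required to be $t$-semilinear. We call $U$ *$t$-stable* if it has a $t$-equivalence.

**2.2.** Let $\sigma$ be the Frobenius automorphism of $\mathcal K$. For a commutative local $\mathcal O$-order $Z$ we have $Z^\times=k^\times\times(1+J(Z))$. The logarithm $Z^\times\to\mathcal KZ$ is taken to be trivial on $k^\times$. Its kernel is the torsion subgroup, and
$$\log z=\lim_{r\to\infty}p^{-r}(z^{p^r}-1)\qquad(z\in1+J(Z)).\tag{2.2.1}$$

**2.3.** For $a\in\mathcal K\Pi$, let $a(g)$ be the coefficient of $g$ in $a$. Put $\mathcal R(\Pi)=\mathcal O\otimes K_0(\mathcal O\Pi)$. The map $[f\mathcal O\Pi]\mapsto f$, for idempotents $f$, identifies $\mathcal R(\Pi)$ with the span of the $p$-regular classes in $\mathcal O\Pi/[\mathcal O\Pi,\mathcal O\Pi]$.

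A $p$-regular element $s$ is an $\mathcal O$-linear combination of idempotents of $\mathcal O\langle s\rangle$. Letting $\sigma$ act on $\mathcal R(\Pi)$ as $\sigma\otimes1$, we get $\sigma(s)=s^p$. We write $s^{1/p}$ for the $p$-th root of $s$ in $\langle s\rangle$.

**2.4.** A *Dade module* for a $p$-group $Q$ is an indecomposable endopermutation $\mathcal OQ$-module $V$ with vertex $Q$ and determinant one. Every indecomposable endopermutation $kQ$-module with vertex $Q$ lifts to a unique Dade module [LT]. For $x\in Q$, we write $W_x$ for the indecomposable summand of $\operatorname{Res}_{\langle x\rangle}V$ with vertex $\langle x\rangle$. It is unique up to isomorphism.

## 3 Local equivalences

**3.1.** The group $G$ plays no part in Sections 3–5. Let $N=Q\rtimes F$, where $F$ is a $p'$-group and $C=C_F(Z(Q))$ is central in $N$. Let $c$ be a primitive idempotent of $\mathcal OC$. It is a block of $N$, and we put $Z=Z(\mathcal ONc)$.

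Let $b$ be a block of a finite group $H$ with maximal Brauer pair $(Q,e_Q)$, and assume that its fusion system is that of $N$. Write $(R,e_R)$ for the subpairs of $(Q,e_Q)$, and use $e_R$ also for the lift to $\mathcal O$. Let $\mathcal J$ be the set of idempotents $j\in(\mathcal OHb)^Q$ such that $\operatorname{Br}_R(j)\in kC_H(R)e_R$ for all $R\le Q$.

**3.2.** Let $V$ be an $N$-stable Dade module for $Q$. Consider a complex $X$ of $(\mathcal OHb,\mathcal ONc)$-bimodules whose terms are sums of direct summands of the modules
$$\mathcal OHj\otimes_{\mathcal OR}(V\otimes\mathcal ONc)\qquad(j\in\mathcal J,\ R\le Q).\tag{3.2.1}$$
We call $X$ *admissible* if one of the following holds:

(a) $X$ is a single bimodule inducing a Morita equivalence;

(b) $V=\mathcal O$ and $X$ is a Rickard complex.

We fix an admissible $X$. Right multiplication identifies $Z$ with the ring of homotopy classes of endomorphisms of $X$. The letter $t$ always denotes a pair $(t_1,t_2)\in\operatorname{Aut}(H)\times\operatorname{Aut}(N)$.

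**3.3.** For $x\in Q$, let $H_x$, $N_x$, $Q_x$ be the centralizers of $x$. Put $e_x=e_{\langle x\rangle}$ and $D_x=\langle(x,x)\rangle$. The data $H_x,e_x,N_x,c$ again satisfy 3.1. Define
$$X\langle x\rangle=\operatorname{Hom}_{\mathcal O}(W_x,X)(D_x).$$
This construction is functorial for $D_x$-linear maps. Hence $H_x\times N_x$ acts on $X\langle x\rangle$. If $t$ fixes $(x,x)$, a $t$-equivalence $\phi$ of $X$ induces a $t$-equivalence $\phi\langle x\rangle$ of $X\langle x\rangle$.

**Lemma 3.4.**

(i) *$X\langle x\rangle$ lifts to an admissible complex $X_x$ of $(\mathcal OH_xe_x,\mathcal ON_xc)$-bimodules.*

(ii) *If $t$ fixes $(x,x)$ and $\phi$ is a $t$-equivalence of $X$, then $\phi\langle x\rangle$ lifts to a $t$-equivalence $\phi_x$ of $X_x$.*

(iii) *If $w\in Q$ and $w^p=x$, then $X_x\langle w\rangle\cong X\langle w\rangle$. When $t$ fixes $(w,w)$, this identifies $\phi_x\langle w\rangle$ with $\phi\langle w\rangle$.*

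*Proof.* In case (b), the Brauer quotient of a splendid Rickard complex is a splendid Rickard complex for the local blocks, and it has a splendid lift, unique up to isomorphism. See [Ri, Theorems 4.1 and 5.2] and, for arbitrary blocks, [Ha].

In case (a), the slashed module $X\langle x\rangle$ induces a Morita equivalence between the local blocks, compatible with their Brauer pairs. It has vertex $\Delta Q_x$, and its source is the cap of the slashed module of $V$ (see [PZ1], [Hu]). Let $V_x$ be the Dade module lifting this source. It is $N_x$-stable.

Put $U=\operatorname{Ind}_{\Delta Q_x}^{H_x\times N_x}V_x$. Then $\operatorname{Hom}_{\mathcal O}(V_x,U)$ is a permutation $\Delta Q_x$-module, so every endomorphism of $k\otimes U$ lifts to $U$. Therefore $X\langle x\rangle$ has a unique lift whose source is a Dade module. This lift induces a Morita equivalence (compare [KL, Theorem 1.13]). This proves (i).

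By uniqueness, $X_x$ has a $t$-equivalence $\psi$ in both cases. The map $\phi\langle x\rangle$ is homotopic to the reduction of $\psi$ times a unit of $Z(kN_xc)$. The unit and the homotopy both lift to $\mathcal O$, which gives (ii).

Part (iii) is the transitivity of slash functors [Bi]. Termwise, both sides are the multiplicity space of $W_w$ in the restriction of $X$ to $D_w$, naturally for $D_w$-linear maps. ∎

**Lemma 3.5.** *Let $x\in Q$, let $f\in\mathcal OH_x$ be an idempotent, and put $\epsilon=\prod_{x_1\in\langle x\rangle}e_{x_1}$. Let $\langle x\rangle$ act diagonally on the left of $Y=W_x^*\otimes\epsilon fX$. Then the terms of $Y$ are relatively $D_x$-projective $p$-permutation $\mathcal O(\langle x\rangle\times N)$-modules, and $Y(D_x)=fX\langle x\rangle$.*

*Proof.* The groups $H_{x_1}$ form a chain, so $\epsilon$ is an idempotent commuting with $H_x$. It acts as the identity on $X\langle x\rangle$, which gives the last assertion.

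The $(\mathcal O\langle x\rangle,\mathcal OR)$-bimodule $\epsilon\mathcal OHj$ is a permutation module. Its point stabilizers have the form $\langle(x_1,x_2)\rangle$, where $(x_1,e_{x_1})$ and $(x_2,e_{x_2})$ are $H$-conjugate. So $x_1$ and $x_2$ are $N$-conjugate.

Since $V$ is $N$-stable, (3.2.1) now shows that the terms of $\epsilon fX$ are summands of sums of modules $\mathcal O\langle x\rangle\otimes_{\mathcal O\langle x_1\rangle}(V\otimes\mathcal ONc)$. Finally, $W_x^*\otimes V$ is a permutation $\langle x\rangle$-module. ∎

## 4 Trace congruences

**4.1.** Let $\Pi$ be a finite group and $Y$ a projective right $\mathcal O\Pi$-module. For a $\Pi$-endomorphism $a$ of $Y$ and a conjugation-invariant subset $S$ of $\Pi$, put
$$\tau^\Pi_S(a)=\frac1{|\Pi|}\sum_{g\in S}\operatorname{tr}_{\mathcal O}\bigl(u\mapsto a(u)g^{-1}\bigr).$$
This lies in $\mathcal O$, because endomorphisms of projective modules have trace divisible by $|\Pi|$. If $Y=f\mathcal O\Pi$ and $a$ is multiplication by a central element, computing in the group basis gives
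$$\operatorname{tr}(u\mapsto uag^{-1})=\sum_{h\in\Pi}(f\,a\,hg^{-1}h^{-1})(1).\tag{4.1.1}$$

**Lemma 4.2.** *Let $m$ and $n\ge m$ be powers of $p$. Let $\alpha\in\operatorname{Aut}(\Pi)$ satisfy $\alpha^m=1$, and let $\phi$ be an $\alpha$-map of $Y$.*

(i) *If $\alpha(S)=S$ and $\phi'$ is an $\alpha$-map congruent to $\phi$ modulo $p$, then $\tau^\Pi_S(\phi'^n)\equiv\tau^\Pi_S(\phi^n)\pmod{pn}$.*

(ii) *Let $\Pi$ be a $p$-group, let $v\in Z(\Pi)$ be fixed by $\alpha$, and put $S=\{w:w^p=v\}$. If $n\ge pm$, then*
$$\tau^\Pi_v(\phi^n)\equiv\sigma\,\tau^\Pi_S(\phi^{n/p})\pmod n.$$

(iii) *Let $x\in\Pi$ be a $p$-element fixed by $\alpha$. Suppose that $Y$ is a relatively $D_x$-projective $p$-permutation $\mathcal O(\langle x\rangle\times\Pi)$-module and that $\phi$ commutes with the left action of $x$. Let $\phi_x$ be an $\alpha$-map lifting $\phi(D_x)$ to the projective $\mathcal OC_\Pi(x)$-module that lifts $Y(D_x)$. Then*
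$$\tau^\Pi_1(x^{-1}\phi^n)\equiv\tau_x^{C_\Pi(x)}(\phi_x^n)\pmod{pn}.$$

*Proof.* (i) Write $\phi'=\phi+p\psi$ and expand $\phi'^n$ in words. The value of $\tau_S^\Pi$ on a word is invariant under rotation. A word of minimal period $d$ that involves $\psi$ has $d$ rotations and involves $\psi$ at least $n/d$ times. Since $pn$ divides $d\,p^{n/d}$, the assertion follows.

(ii) Choose a basis $\Omega$ of $Y$ permuted freely by $\Pi$. By (i), we may replace the matrix entries $\phi(\omega',\omega)$ by their Teichmüller representatives. Let $\mathcal P$ be the set of sequences $\pi=(\omega_i)_{i\in\mathbb Z}$ in $\Omega$ with $\omega_{i+n}=\omega_iv$. Give $\pi$ the weight $\prod_{i=0}^{n-1}\phi(\omega_{i+1},\omega_i)$.

The group $\Pi$ acts freely on $\mathcal P$ by $(\pi g)_i=\omega_i\alpha^i(g)$, preserving weights. Thus $\tau_v^\Pi(\phi^n)$ is the total weight of $\mathcal P/\Pi$. The shift $\rho$ induces a weight-preserving permutation of $\mathcal P/\Pi$ of order dividing $n$. So modulo $n$ only the fixed points of $\rho^{n/p}$ contribute.

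For such a point, $\rho^{n/p}\pi=\pi w$ for a unique $w\in\Pi$. As $m$ divides $n/p$, the map $\rho^{n/p}$ commutes with $\Pi$, and hence $w^p=v$. These sequences correspond bijectively to the paths $\omega_0,\dots,\omega_{n/p}=\omega_0w$ with $w\in S$. The weight of $\pi$ is the $p$-th power of the weight of the path, which is its image under $\sigma$. This proves (ii).

(iii) Add a complement to $Y$ and extend $\phi$ by zero. We may then assume that $Y=\mathcal O\Omega$, where all stabilizers of the $(\langle x\rangle\times\Pi)$-set $\Omega$ are conjugate to subgroups of $D_x$. Define $\mathcal P$ as above, now with $\omega_{i+n}=x\omega_i$. The left side of the congruence is the total weight of $\mathcal P/\Pi$.

The shift has $p$-power order, so modulo $pn$ only the fixed points of $\rho^n$ contribute. For these, $x\pi=\pi g$ for some $g$, and $g$ is conjugate to $x$. Each such $\Pi$-orbit contains exactly one $C_\Pi(x)$-orbit of sequences with $g=x$, and these are the sequences lying in $\Omega^{D_x}$.

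Their total weight is $\tau_x^{C_\Pi(x)}(\phi_0^n)$, where $\phi_0$ is the submatrix of $\phi$ indexed by $\Omega^{D_x}$. Since $\phi_0$ lifts $\phi(D_x)$, part (i) finishes the proof. ∎

**4.3.** Return to the complex $X$. Let $\phi$ be a $t$-equivalence and let $t^m=1$. Then $\phi^m$ is homotopic to some $z\in Z^\times$. Put
$$\ell(\phi)=m^{-1}\log z\in\mathcal KZ.$$
This does not depend on $m$, and it is fixed by $t_2$. Moreover
$$\ell(g\phi^r)=r\,\ell(\phi)\qquad(g\in H\times N,\ r\ge1),\tag{4.3.1}$$
because $(g\phi^r)^m=\phi^{rm}$ for sufficiently divisible $m$.

In proving congruences for $\ell(\phi)$ we may replace $\phi$ by a power with exponent prime to $p$. So we may assume that $m$ is a power of $p$ and that $z\in1+J(Z)$.

**Lemma 4.4.** *Let $X$ be $t$-stable. Let $\delta:\mathcal R(N)\to\mathcal K$ be $\mathcal O$-linear, $t_2$-invariant, and zero on the blocks other than $c$. Suppose that $r\,\delta([fX])\in\mathcal O$ whenever $f\in\mathcal OH$ is an idempotent with $h\,t_1^r(f)h^{-1}=f$ for some $h\in H$. Then $\delta$ takes values in $\mathcal O$ on all $t_2$-fixed elements.*

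*Proof.* The map $f\mapsto[fX]$ is a $t$-equivariant isomorphism from the $b$-part of $\mathcal R(H)$ to the $c$-part of $\mathcal R(N)$, and it kills the other blocks. So it is enough to consider the image of the sum of a $t_1$-orbit of $p$-regular classes.

If the orbit of the class of $s$ has length $r$, the value of $\delta$ is $r$ times its value on the image of $s$. Choose $h$ with $h\,t_1^r(s)h^{-1}=s$, and write $s$ as a combination of idempotents of $\mathcal O\langle s\rangle$. ∎

**Lemma 4.5.** *Let $\phi$ be a $t$-equivalence and put $y=\ell(\phi)$. Let $v\in Z(Q)$ be fixed by $t_2$, and let $e\in N$ be a $p$-regular element whose class is $t_2$-stable. Then*
$$\sum_{d\in F}\Bigl(y({}^dv\,e)-\frac1p\,\sigma\!\!\sum_{w\in Q,\ w^p=v}\!\!y({}^dw\,e^{1/p})\Bigr)\in\mathcal O.$$

*Proof.* Put $S=\{w\in Q:w^p=v\}$. For $u\in\mathcal R(N)$ and $a\in\mathcal KZ$, put
$$A_S(u,a)=\sum_{d\in F}\sum_{w\in S}(u\,a\,{}^dw^{-1})(1),$$
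and define $A_v$ in the same way from the set $\{v\}$. The sum in the statement is $\delta(e^{-1})$, where
$$\delta(u)=A_v(u,y)-p^{-1}\sigma A_S(\sigma^{-1}u,y).$$

We apply Lemma 4.4. Replacing $\phi$ by $(h,1)\phi^r$ multiplies $\delta$ by $r$. So it suffices to treat $u=[fX]$ with $t_1(f)=f$. Note that $\sigma u=u$.

Take $m$ and $z$ as at the end of 4.3. Apply Lemma 4.2(ii) to the terms of $fX$, regarded as right $\mathcal OQ$-modules. By (4.1.1) and the homotopy invariance of traces,
$$A_v(u,z^{p^i})\equiv\sigma A_S(u,z^{p^{i-1}})\pmod{mp^i}\qquad(i\ge1).$$
In the limit this gives $A_v(u,c)=\sigma A_S(u,c)$. Subtract this equality, divide by $mp^i$ and use (2.2.1). We obtain $\delta(u)\in\mathcal O$. ∎

**Lemma 4.6.** *Let $t$ fix $(x,x)$, and let $\phi$ and $\phi_x$ be as in Lemma 3.4(ii). If $e\in N_x$ is $p$-regular and its $N_x$-class is $t_2$-stable, then*
$$\ell(\phi)(xe)-\ell(\phi_x)(xe)\in p\mathcal O.$$

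*Proof.* Apply Lemma 4.4 to $X_x$ and to
$$\delta(u)=p^{-1}\bigl(x^{-1}u(\ell(\phi)-\ell(\phi_x))\bigr)(1).$$
As before, we may assume that $u=[fX_x]$ for a $t_1$-fixed idempotent $f\in\mathcal OH_x$. We may also assume that $t^m=1$ for a power $m$ of $p$, and that $\phi^m$ and $\phi_x^m$ are homotopic to central units $z$ and $z_x$ congruent to $1$ modulo the radical.

For $x_1\in\langle x\rangle$, the complex $X\langle x_1\rangle$ is $t$-stable, so $t_1$ fixes $e_{x_1}$. Hence $1\otimes\phi$ acts on the complex $Y$ of Lemma 3.5. Lemma 4.2(iii) gives
$$\tau_1^N(x^{-1}z^{p^i})\equiv(x^{-1}u\,z_x^{p^i})(1)\pmod{mp^{i+1}},\tag{4.6.1}$$
where the left side is computed on $Y$.

Write $u=\sum\pm f'$ with idempotents $f'\in\mathcal ON_x$. The virtual $p$-permutation modules $[Y]$ and $\sum\pm[f'\mathcal ON]$ are relatively $D_x$-projective and have the same Brauer quotient at $D_x$. So their difference involves only smaller vertices. By Green's theorem, its character vanishes on $\{x^{-1}\}\times N$.

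Thus the left side of (4.6.1) equals $(x^{-1}u\,z^{p^i})(1)$. Dividing by $mp^i$ and using (2.2.1), we get $\delta(u)\in\mathcal O$. ∎

**4.7.** We call $t$ *allowed* if $t_1$ and $t_2$ agree on $Q$ and every $p$-regular $e\in N\setminus C$ satisfies one of the following:

- $[Z(Q),e]$ is not cyclic;
- $Q$ is abelian, and every $p$-element of $\langle t_2\rangle\operatorname{Inn}(N)$ fixing $e$ centralizes $[Q,e]$.

If $t$ is allowed and fixes $(x,x)$, then its restriction to $H_x\times N_x$ is allowed.

Every $n\in N$ acts on $Q$ as some $h\in H$ does. Hence, if $t_2^r$ stabilizes the class of $g\in N$, we can replace a $t$-equivalence $\phi$ by some $(h,n)\phi^r$ whose automorphism is allowed and fixes $g$.

**Proposition 4.8.** *Let $t$ be allowed, let $\phi$ be a $t$-equivalence, and put $y=\ell(\phi)$. Let $g\in N$ have a $t_2$-stable class.*

(i) *If $g\in Q$, then $y(g)-p^{-1}\sigma\sum_{w\in Q,\,w^p=g}y(w)\in\mathcal O$.*

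(ii) *If $g\notin QC$, then $y(g)\in\mathcal O$.*

*Proof.* (i) Write $x=g$. We may assume that $t$ fixes $(x,x)$. Put $y_x=\ell(\phi_x)$. Lemma 4.5 for $X_x$, with $v=x$ and $e=1$, gives the assertion with $y_x$ in place of $y$. By Lemma 4.6, $y(x)\equiv y_x(x)\pmod p$.

Let $w^p=x$, and let $r$ be the length of the $t_2$-orbit of $w$. By Lemma 3.4(iii), the maps $\phi^r\langle w\rangle$ and $\phi_x^r\langle w\rangle$ have a common lift to $X_w$. Applying Lemma 4.6 twice gives $r\,y(w)\equiv r\,y_x(w)\pmod p$. Summing over the orbits proves (i).

(ii) We use induction on $|N|$. Let $I$ be the $\mathcal O$-submodule of $\mathcal K$ generated by $1$ and all numbers $r\,y(g)$, where $g\notin QC$ and $t_2^r$ stabilizes the class of $g$. It is finitely generated. So it suffices to show that every generator lies in $\mathcal O+pI$.

By 4.7 we may assume that $r=1$ and that $t_2$ fixes $g$; this replacement does not enlarge $I$. Write $g=xe$, with $p$-part $x$ and $p'$-part $e\notin C$.

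*Case 1: $x\notin Z(N)$.* Lemma 4.6 and induction give $y(g)\in\mathcal O$.

*Case 2: $x\in Z(N)$ and $[Z(Q),e]$ is not cyclic.* By Lemma 4.5 with $v=x$,
$$y(g)\in\mathcal O+p^{-1}\sigma\sum_{w\in Q,\,w^p=x}y(we^{1/p}).$$
The group $U=\Omega_1([Z(Q),e])$ has order at least $p^2$. Multiplying $w$ by an element of $U$ changes neither $w^p$ nor the class of $we^{1/p}$. So the sum is $|U|$ times a sum over a $t_2$-stable set of cosets $wU$. Grouping these cosets into orbits shows that the sum lies in $p^2I$. Hence $y(g)\in\mathcal O+pI$.

*Case 3: $x\in Z(N)$, $Q$ is abelian and $[Q,e]=\langle v\rangle$.* We may assume that $t_2$ has $p$-power order, so that it fixes $v$. Since $Q=C_Q(e)\times\langle v\rangle$ and $v\ne1$, the element $xv$ is not a $p$-th power. Lemma 4.5, applied to $xv$, gives
$$\sum_{d\in F}y(x\,{}^dv\,e)\in\mathcal O.$$

The $p$-part of $x\,{}^dv\,e$ is $xr_d$, where $r_d$ is the component of ${}^dv$ in $C_Q(e)$. We have $r_d\in[Q,N]$ and $[Q,N]\cap Z(N)=1$. So the elements with $r_d\ne1$ have noncentral $p$-part. They form a $t_2$-stable family, and by Case 1 their contribution lies in $\mathcal O$.

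The remaining terms are those with $d\in N_F(\langle v\rangle)$. Each equals $y(g)$, and their number is prime to $p$. Hence $y(g)\in\mathcal O$. ∎

## 5 Central units

**5.1.** In this section we assume that $t=1$ is allowed. Define a $\sigma$-semilinear map $\Phi$ of $\mathcal KZ$ by
$$\Phi(y)=|C|\sum_{w\in Q}\sigma(y(w))\,w^pc.$$
It acts on $\mathcal Kc$ as $\sigma$ and is nilpotent on $\mathcal KZ/\mathcal Kc$. So $1-p^{-1}\Phi$ is a homeomorphism of $\mathcal KZ$. Proposition 4.8 says that
$$\bigl((1-p^{-1}\Phi)\,\ell(\phi)\bigr)(g)\in\mathcal O\tag{5.1.1}$$
whenever $t$ is allowed and the class of $g$ is $t_2$-stable. Here we use that, for $g\in QC$, the coefficient of $g$ is a root of unity times the coefficient of its $p$-part.

Taking $t=1$, we obtain a homomorphism
$$\lambda=(1-p^{-1}\Phi)\circ\log:\ Z^\times\longrightarrow Z.$$
It commutes with the automorphisms of $N$ that fix $c$. Put $T=Q\cap Z(N)$. Let $\mu=T$ if $p$ is odd, and $\mu=T\times\{\pm1\}$ if $p=2$.

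**Lemma 5.2.** *The kernel of $\lambda$ is $k^\times\times\mu$.*

*Proof.* Let $z\in1+J(Z)$ have finite order, which is necessarily a power of $p$. Its image $\bar z$ in $Z(\mathcal O(N/Q)c)$, a product of copies of $\mathcal O$, is $1$ if $p$ is odd.

If $p=2$, the components of $\bar z$ are $\pm1$. In this case $|[Z(Q),e]|\ge4$ for $e\in F\setminus C$, so the class sums outside $QC$ map to multiples of $4$. Hence the components of $\bar z$ are congruent modulo $4$, and therefore equal. Changing the sign of $z$, we may assume that $\bar z=1$.

Weiss's theorem [W], in the generality of [MSZ], says that a lattice for a $p$-group is a permutation lattice if it is free over a normal subgroup whose fixed points form a permutation lattice. Apply it to the $(Q\times Q\times\langle z\rangle)$-module $\mathcal ONc$ and the subgroup $1\times Q$, and choose a permutation basis.

The basis elements fixed by $\Delta Q$ map bijectively onto a basis of $(\mathcal ONc)(\Delta Q)=kZ(Q)$. So they form a single regular $Z(Q)$-orbit, and they are units of the local ring $(\mathcal ONc)^Q$. If $a$ is one of them, then $za=ax$ for some $x\in Z(Q)$. Thus $z=xc$, and $x\in T$. ∎

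**Lemma 5.3.** *The homomorphism $\lambda$ is surjective.*

*Proof.* Let $q$ be a power of $p$ such that $c$ is defined over $W(\mathbb F_q)$. Put $Z_q=Z(W(\mathbb F_q)Nc)$ and $U_q=1+J(Z_q)$. Normalize Haar measure so that $Z_q$ has volume $1$. Then $U_q$ has volume $q^{-1}$.

The logarithm maps $1+p^2Z_q$ bijectively onto $p^2Z_q$, and its kernel on $U_q$ is $\mu$. So $\log U_q$ has volume $(q|\mu|)^{-1}$. The determinant of $1-p^{-1}\Phi$ over $\mathbb Q_p$ is $1-q^{-1}$, which has absolute value $q$. Hence
$$|Z_q:\lambda(U_q)|=|\mu|.$$

Let $q'=q^{|\mu|}$. The Galois trace $Z_{q'}\to Z_q$ is surjective, and $\lambda$ carries norms to traces. So the trace induces a surjection $Z_{q'}/\lambda(U_{q'})\to Z_q/\lambda(U_q)$. It is bijective, since both groups have order $|\mu|$. It sends the class of $a\in Z_q$ to the class of $|\mu|a$, which is zero. Therefore $Z_q\subseteq\lambda(U_{q'})$.

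Thus the image of $\lambda$ is dense in $Z$. It is also open, as it contains $(1-p^{-1}\Phi)(p^2Z)$. ∎

**Lemma 5.4.** *For a finite abelian $p$-group $A$, the inclusion $A\subseteq1+J(kA)$ has an $\operatorname{Aut}(A)$-equivariant retraction.*

*Proof.* Let $I$ be the augmentation ideal of $\mathcal OA$. The map $\Phi_A(\sum a_xx)=\sum\sigma(a_x)x^p$ is a ring endomorphism lifting the $p$-th power map. So $\lambda_A(u)=p^{-1}\log(u^p/\Phi_A(u))$ defines a homomorphism $1+I\to\mathcal OA$.

Define additive maps $\omega,\psi:\mathcal OA\to\mathcal O\otimes_{\mathbb Z}A$ as follows. For $a\in\mathcal O$ and $x\in A$ of order $p^n$, put
$$\omega(ax)=a\otimes x,\qquad\psi(ax)=\sum_{i=0}^{n-1}\sigma^i(a)\otimes x.$$
Then $\psi\circ(p-\Phi_A)=p\,\omega$. Also $\omega(I^2)=0$, so $\omega$ is a homomorphism on the multiplicative group $1+I$.

Let $u\in1+pI$. Then $\log u=py$ with $y\in I$, and $\log u\equiv u-1\pmod{I^2}$. Hence
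$$\omega(u)=p\,\omega(y)=\psi((p-\Phi_A)y)=\psi\lambda_A(u).$$
So $\omega-\psi\lambda_A$ factors through $(1+I)/(1+pI)=1+J(kA)$. It is equivariant and sends $x\in A$ to $1\otimes x$. Now compose it with the map $\mathcal O\otimes A\to A$ given by an additive retraction $\mathcal O/|A|\mathcal O\to\mathbb Z/|A|\mathbb Z$. ∎

## 6 Proof of the main results

**6.1.** We return to the notation of 1.1 and assume (R). Apply the Külshammer–Puig theorem to the nilpotent block $e_Q$ of the normal subgroup $QC_H(Q)$ of $N_G(Q,e_Q)$. See [KP, Theorems 1.8 and 1.12] and, for the grading, [PZ2] and [CMT]. Writing the resulting twisted group algebra by means of a finite central extension, we obtain:

- a finite group $L$ with Sylow $p$-subgroup $P$, normal subgroup $Q$ and central $p'$-subgroup $C$;
- an isomorphism $L/QC\cong N_G(Q,e_Q)/QC_H(Q)$, compatible with $P$ and with the outer actions on $Q$;
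- a primitive idempotent $c\in\mathcal OC$ and a $\Gamma$-graded Morita equivalence between $\mathcal O\mathbb G\mathbf b$ and $\mathcal OLc$.

Let $N$ be the inverse image of $E$ in $L$. By (R), it has the form required in 3.1. The algebra $\mathcal ONc$ is a source algebra of $\mathbf b$, and the identity component $M_0$ of the above equivalence is splendid.

Put $K'=G\times_\Gamma L$. Tensoring with $M_0$ translates stability under $K$, and extension to $K$, into the same properties for $K'$. So we work with $(\mathcal OHb,\mathcal ONc)$-bimodules. By (R), every element of $\Gamma$ is represented by an element of $K'$ inducing an allowed automorphism.

**6.2.** Let $X$ be a $K'$-stable admissible complex. Consider the group of pairs $(t,[\phi])$, where $t\in K'$ and $[\phi]$ is a homotopy class of $t$-equivalences. Its quotient by the normal subgroup $\{(g,[g]):g\in H\times N\}$ is the usual Clifford extension
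$$1\longrightarrow Z^\times\longrightarrow\mathcal E\longrightarrow\Gamma\longrightarrow1.$$

Assume that $V$ is $L$-stable. Put $K_Q=N_{K'}(\Delta Q)$ and $K_Q^0=K_Q\cap(H\times N)$, so that $K_Q/K_Q^0=\Gamma$. By Puig's splitting theorem ([P1], [KP, 2.12.4]), there are invertible $t$-maps $s_t$ of $V$, for $t\in K_Q$, which are multiplicative in $t$ modulo $1+J(\operatorname{End}_Q(V))$. They can be chosen to depend only on the action of $t$ on $Q$.

For $t\in K_Q$, a $t$-equivalence $\phi$ acts on $\operatorname{Hom}_{\mathcal O}(V,X)(\Delta Q)$ by $f\mapsto\phi fs_t^{-1}$. In particular, the homology $\bar X$ of this complex is a $kK_Q^0$-module. By the local theory quoted in Lemma 3.4, it lies in one degree and induces a Morita equivalence between $kC_H(Q)e_Q$ and $kZ(Q)$. As a left module it is the projective indecomposable module of $e_Q$, and the two actions of $Z(Q)$ on it agree.

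The same holds for $\bar M_0=M_0(\Delta Q)$. So $\bar X$ and $\bar M_0$ extend one indecomposable module of $(C_H(Q)\times C_N(Q))\Delta Q$. The quotient of $K_Q^0$ by this subgroup is the $p'$-group $E$. Hence
$$\bar X\cong\bar M_0\otimes\eta\quad\text{for a unique }\eta\in\operatorname{Hom}(E,k^\times).\tag{6.2.1}$$
Note that $\bar M_0$ extends to $K_Q$.

**Theorem 6.3.** *With the notation above, suppose that $\bar X$ extends to $K_Q$. Then there is an $L$-stable character $\varepsilon:N\to\{\pm1\}$, trivial if $p$ is odd, such that the Clifford extension of $X\otimes\varepsilon$ splits.*

*Proof.* We first show that $\lambda_*[\mathcal E]=0$ in $H^2(\Gamma,Z)$. The module $Z$ is a direct summand of the permutation module $Z(\mathcal ON)$. For $g\in N$, let $\Gamma_g$ be the stabilizer of its class and $\mathcal E_g$ the inverse image of $\Gamma_g$ in $\mathcal E$. By Shapiro's lemma, it suffices to extend the homomorphism $z\mapsto\lambda(z)(g)$ from $Z^\times$ to a homomorphism $\mathcal E_g\to\mathcal O$.

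Since $H^2(\Gamma_g,\mathcal K)=0$, it extends to a homomorphism $\mathcal E_g\to\mathcal K$. Taking powers shows that the value of this extension at the class of $\phi$ is $((1-p^{-1}\Phi)\ell(\phi))(g)$. This lies in $\mathcal O$ by (5.1.1), as required.

By Lemmas 5.2 and 5.3, the class $[\mathcal E]$ is therefore the image of some $\kappa\in H^2(\Gamma,k^\times\times\mu)$.

Let $B$ be the unit group of $(kZ(Q))^N$. It is the automorphism group of the $kK_Q^0$-module $\bar X$. Comparing the action of a $t$-equivalence on $\bar X$ with the given action of $t$, we get a crossed homomorphism $\mathcal E\to B$ extending $\operatorname{Br}_Q:Z^\times\to B$. So $[\mathcal E]$ has trivial image in $H^2(\Gamma,B)$.

Lemma 5.4 and the decomposition $Z(Q)=T\times[Z(Q),N]$ give a $\Gamma$-equivariant retraction $B\to k^\times\times T$. Hence the component of $\kappa$ in $H^2(\Gamma,k^\times\times T)$ is trivial. This proves the theorem for odd $p$.

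Let $p=2$. Then $\mathcal E$ contains a central extension $\tilde\Gamma$ of $\Gamma$ by $\{\pm1\}$. We claim that $\tilde P=P\times_\Gamma\tilde\Gamma$ splits over $\{\pm1\}$.

The irreducible characters $\theta$ of $N/Q$ in $c$ have odd degrees and satisfy $\sum\theta(1)^2=|E|$. So their number is odd, and we can fix a $P$-stable one. The character $\chi$ of $b$ corresponding to $\theta$ under $X$ has height zero, because derived equivalences preserve heights.

Write $b=\operatorname{Tr}_P^{PH}(a)$ with $a\in(\mathcal OHb)^P$. Then $\chi(a)=\chi(1)/|H:Q|$ is a unit. Hence $\chi(i)$ is odd for some primitive idempotent $i$ of $\mathcal O[a]$.

The group $\tilde P$ acts on the $\theta$-isotypic part of the homology of $iX\otimes_{\mathcal OQ}\mathcal K$, with $-1$ acting as $-1$. The Euler characteristic of this part is $\pm\chi(i)\theta(1)$, which is odd. The only roots of unity of $2$-power order in $\mathcal K$ are $\pm1$. So the alternating product of determinants is a retraction $\tilde P\to\{\pm1\}$. This proves the claim.

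As $P$ is a Sylow $2$-subgroup of $L$, the map $L\to\Gamma$ lifts to a homomorphism $L\to\tilde\Gamma$. Let $\varepsilon$ be its restriction to $N$. To $t=(g,l)\in K'$ assign the class of $t$-equivalences that represents the image of $l$ in $\mathcal E$. This assignment is multiplicative, and on $H\times N$ it is the action on $X\otimes\varepsilon$. ∎

**6.4. Proof of Theorem 1.4.** Let $j$ be a source idempotent of $b$ belonging to $(Q,e_Q)$. By Puig's description of inertial blocks [P2], the fusion system of $b$ is that of $N$, and
$$j\mathcal OHj\cong\operatorname{End}_{\mathcal O}(V)\otimes\mathcal ONc$$
as interior $Q$-algebras, for a unique Dade module $V$. This holds over $W(k)$ by [KL, Theorem 1.13]. Uniqueness makes $V$ stable under $N_G(Q,e_Q)$, and hence under $L$.

The bimodule $X=\mathcal OHj\otimes_{\operatorname{End}(V)}V$ is admissible. The construction of $\bar X$ and formula (6.2.1) do not require $X$ to be stable. So after twisting $X$ by a linear character of $E$, we may assume that $\bar X\cong\bar M_0$.

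An indecomposable module is determined by its vertex, source and multiplicity module [T, §26]. For $X$ these are $\Delta Q$, $V$ and $\bar X$, and all three are $K_Q$-stable. Hence $X$ is $K'$-stable.

By Theorem 6.3, the bimodule $X\otimes\varepsilon$ extends to $K'$, and it still induces a basic Morita equivalence. Transporting it by $M_0$ gives the module $M$. A Morita bimodule that extends to $K$ yields a graded Morita equivalence by induction [M1, Theorem 5.1.2]. ∎

**6.5. Proof of Theorem 1.5.** Replace $X$ by $X\otimes_{\mathcal O\mathbb H}M_0$, which is admissible and $K'$-stable. This tensors the homology of $X(\Delta Q)$ with $\bar M_0$ over $kC_H(Q)$. So if that homology extends to $N_K(\Delta Q)$, then $\bar X$ extends to $K_Q$.

If $\Gamma$ is a $p$-group, the character $\eta$ of (6.2.1) is $L$-stable and has order prime to $p$. It therefore extends to $L$, and again $\bar X$ extends.

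Apply Theorem 6.3 and replace $X$ by $X\otimes\varepsilon$. Here $\varepsilon=1$ if $p$ is odd or $Q=[Q,E]$. We now have $t$-equivalences $\phi_t$, for $t\in K'$, which are multiplicative up to homotopy and extend the action of $H\times N$.

Put $Y=\mathcal OG\otimes_{\mathcal OH}X$. It generates the perfect complexes over $\mathcal OGb$. Its restriction to $H$ is homotopy equivalent to a sum of copies of $X$, so it has no nonzero self-extensions in nonzero degrees. Thus $Y$ is a graded tilting complex.

For $t=(g,l)\in K'$, the map $a\otimes u\mapsto ag^{-1}\otimes\phi_t(u)$ is a homogeneous automorphism of $Y$ in the homotopy category, and it depends only on $l$. Sending $l^{-1}$ to this automorphism defines a homomorphism of crossed products
$$\mathcal OLc\longrightarrow\operatorname{End}(Y)^{\mathrm{op}}.$$
It is bijective on identity components, hence bijective. By the graded form of Rickard's theorem [M2], $Y$ comes from a graded two-sided tilting complex, whose identity component is $X$. ∎

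**6.6. Proof of Corollary 1.6.** Condition (R) holds by 1.3, and $K=(H\times\mathbb H)\Delta P$. Apply Theorems 1.5 and 1.4. ∎

**6.7.** Without (R), a stable splendid Rickard complex need not extend, even when $Q$ is cyclic and $|\Gamma|=p$.

**Example 6.8.** Let $p$ be odd, let $H=\langle x\rangle\rtimes\langle e\rangle$ be dihedral of order $2p^2$, and let $G=H\rtimes\langle t\rangle$, where $t(x)=x^{1+p}$ and $t(e)=e$. Put $A=\mathcal OH$, $f=(1+e)/2$ and $y=x+x^{-1}$. Then $fAf=\mathcal O[y]f$. Let $y_1,y_2$ be multiplication by $y$ on the two inner sides of $Af\otimes fA$. Consider
$$X:\quad Af\otimes fA\xrightarrow{\ y_1-y_2\ }Af\otimes fA\xrightarrow{\ \mathrm{mult}\ }A.$$
Modulo $p$ this is a periodic twist, which is a two-sided tilting complex by [Gr]. So $X$ is tilting too. All its terms except $A$ are projective bimodules, so it is a splendid Rickard complex.

Let $g$ be the polynomial with $g(u+u^{-1})=u^{1+p}+u^{-1-p}$ for an indeterminate $u$. Then $g(2)=2$ and $g'(2)=(1+p)^2$. A $(t,t)$-equivalence $\phi$ of $X$ is given on the three terms by
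$$\frac{g(y_1)-g(y_2)}{y_1-y_2}\,(t\otimes t),\qquad t\otimes t,\qquad t.$$

Let $\omega_+$ and $\omega_-$ be the central characters of the trivial and sign characters of $H$. These two characters occur in the rational homology of $X$ at the left and right ends respectively. So the central unit $z$ homotopic to $\phi^p$ satisfies $\omega_+(z)=(1+p)^{2p}$ and $\omega_-(z)=1$.

If the Clifford extension were split, some $a\in Z(A)^\times$ would satisfy
$$\bigl(\omega_-(a)/\omega_+(a)\bigr)^p=(1+p)^{2p}.$$
But $\omega_+\equiv\omega_-\pmod{p^2}$. So the left side is $1$ modulo $p^3$, and the right side is not. Hence $X$ is not the identity component of a graded equivalence.
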